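\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defi}{Definition}
\newtheorem{prob}{Problem}

\begin{document}

\begin{center}
{\LARGE Sharp bounds on the $k$-independence number\\[1ex] in terms of the average degree}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a graph $G$ and an integer $k\ge0$, let $\alpha_k(G)$ be the largest order of an induced subgraph of maximum degree at most $k$. Let $f(k,d)$ be the infimum of $\alpha_k(G)/|V(G)|$ over all graphs of average degree at most $d$. We determine $f(k,d)$ exactly whenever one of $k$ and $d$ is large in terms of the other, and we prove that $f(k,d)\sim 2(k+1)/\big(d+\sqrt{d^2+4(k+1)^2}\big)$ as $k+d\to\infty$. This improves the lower bounds of Caro and Hansberg [Electron.\ J.\ Combin.\ 20 (2013), P33] and of Kogan [Electron.\ J.\ Combin.\ 24 (2017), P2.15].
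\end{abstract}

\section{Introduction}

Given an integer $k\ge0$, a set of vertices of a graph $G$ is \emph{$k$-independent} if it induces a subgraph of maximum degree at most $k$. The largest size of such a set is the \emph{$k$-independence number} $\alpha_k(G)$. For an integer $d\ge0$, let $f(k,d)$ be the infimum of $\alpha_k(G)/|V(G)|$ over all graphs with average degree $d(G)\le d$. Tur\'an's theorem says that $f(0,d)=\frac1{d+1}$. Improving a bound of Caro and Tuza \cite{CT}, Caro and Hansberg \cite{CH} proved that
\begin{equation}\label{eq:CH}
f(k,d)\ge\frac{(k+1)(d+2t)}{(d+t)(d+t+k+1)}\ge\frac{k+1}{d+k+1},
\end{equation}
where $d+t$ is the least multiple of $k+1$ exceeding $d$. They also found $f(k,d)$ for $\min\{k,d\}\le1$. Kogan \cite{Kog} showed that $\alpha_k(G)\ge\frac{k+1}{d(G)+k+1}|V(G)|$ also when $d(G)$ is not an integer, and that $f(2,d)\ge\frac{3}{d+3}\big(1+\frac{12}{5d^2+25d+18}\big)$ for positive multiples $d$ of $3$. See \cite{ZC} for hypergraphs and \cite{FHH} for degree sequences of multigraphs. To our knowledge, no value of $f(k,d)$ with $k,d\ge2$ was known.

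Here we find the best possible bound in two ranges. For $k\ge1$ and $d\ge1500(k+1)^9$ we prove that
\begin{equation}\label{eq:larged}
f(k,d)=\begin{cases}
\dfrac{(k+1)(d+2)}{(d+1)(d+2)+k(k+1)},&\text{if $k$ is even},\\[2.5ex]
\dfrac{k+1}{d+2},&\text{if $k$ is odd and $d$ is even},\\[2.5ex]
\dfrac{(k+1)(d+2)}{(d+1)(d+3)},&\text{if $k$ and $d$ are odd}.
\end{cases}
\end{equation}
For $d\ge2$ and $k\ge k_0(d)$ we prove that
\begin{equation}\label{eq:largek}
f(k,d)=\frac{(k+1)(2k+2+2a-d)}{2(k+1)(k+1+a)+a(a+1)},\qquad a=\lfloor d/2\rfloor.
\end{equation}
One may take $k_0(2)=2$ and $k_0(3)=3$; in particular $f(2,2)=\frac9{13}$. With no restriction on the relative size of $k$ and $d$, we obtain
\begin{equation}\label{eq:asym}
f(k,d)=(1+o(1))\,\frac{2(k+1)}{d+\sqrt{d^2+4(k+1)^2}}\qquad\text{as }k+d\to\infty.
\end{equation}
Thus $f(k,k)$ tends to $\frac{\sqrt5-1}2$, while (\ref{eq:CH}) gives only $\frac12$ in the limit. We also improve (\ref{eq:CH}) strictly for every pair $k,d\ge2$, which answers Problem 2 of \cite{CH} in the negative. Formulas (\ref{eq:larged}) and (\ref{eq:largek}) are values of a single function $g(k,d)$, but we show that $f=g$ fails at $(k,d)=(2,3)$. Between the two ranges, the exact value of $f(k,d)$ remains open.

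We use the following notation. Throughout, $k\ge1$ and
$$q=k+1.$$
Graphs are simple and multigraphs have no loops. Edges and degrees are counted with multiplicity, but neighbours are not. The numbers of vertices and edges of $G$ are $n$ and $m$, its maximum degree is $\Delta(G)$, and we write $\alpha=\alpha_k(G)$ and $\tau=\tau(G)=n-\alpha$. For a vertex set $S$, $e(S)$ is the number of edges of the induced subgraph $G[S]$, $N(S)$ is the set of vertices with a neighbour in $S$, and $\deg_S(v)$ is the number of edges from $v$ to $S$, whether or not $v\in S$. The number of edges between disjoint sets $S,S'$ is $e(S,S')$.

Section 2 contains the bounds that hold for all $k\ge2$ and all $d$. The sharp lower bounds are proved in Section 3 for large $d$ and in Section 4 for large $k$. In Section 5 we give matching constructions and deduce (\ref{eq:larged})--(\ref{eq:asym}). Section 6 lists open problems.

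\section{Linear inequalities and sampling: first improvement}

For a multigraph $G$ and an integer $s\ge0$, put
$$w_s(G)=sn-m,\qquad W_s(G)=\max_{S\subseteq V(G)}\big(s|S|-e(S)\big),\qquad \Lambda_s=\sum_{i=1}^s\lceil i/q\rceil .$$
A set attaining the maximum is \emph{$s$-optimal}. The first lemma collects known arguments. Optimal sets were used by Favaron \cite{Fav}, and item (3) is the partition argument of Lov\'asz \cite{Lov}, applied as in \cite{CH}.

\begin{lem}\label{basic}
For every multigraph $G$ and every $s\ge1$, the following hold.
\begin{itemize}
\item[(1)] If $S$ is $s$-optimal, then $\deg_S(v)\le s$ for $v\in S$ and $\deg_S(v)\ge s$ for $v\notin S$. A minimal $s$-optimal set is $(s-1)$-independent.
\item[(2)] $W_s(G)\le W_{s-1}(G)+\alpha_{s-1}(G)$.
\item[(3)] $\alpha_{s-1}(G)\le\lceil s/q\rceil\alpha$.
\item[(4)] $qW_s(G)\le q\Lambda_s\alpha\le\big(\binom{s+1}2+ks\big)\alpha$.
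\end{itemize}
\end{lem}

\begin{proof}
Item (1) follows by adding or removing one vertex. For a minimal $s$-optimal set $S$ we have $W_s(G)=\big((s-1)|S|-e(S)\big)+|S|$, which gives (2). For (3), split a largest $(s-1)$-independent set into $\lceil s/q\rceil$ classes with as few edges inside the classes as possible. Each vertex sends at most $(s-1)/\lceil s/q\rceil<q$ edges to its own class, so the classes are $k$-independent. Item (4) follows from (2), (3), $W_0(G)=0$ and $q\lceil i/q\rceil\le i+k$.
\end{proof}

If $q$ divides $s$, then $2q\Lambda_s=s(s+q)$, and $w_s(G)\le\Lambda_s\alpha$ with $s=d+t$ is the first bound in (\ref{eq:CH}). This inequality is tight for the complete multigraph on $s/q$ vertices with all multiplicities equal to $q$. Any improvement must therefore distinguish graphs from multigraphs, and random sampling does so. Let
$$F(x)=\frac{2}{x+\sqrt{x^2+4}},$$
the inverse of the decreasing function $\rho\mapsto1/\rho-\rho$ on $(0,1]$.

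\begin{thm}\label{sampling}
Let $k\ge2$ and $\kappa=(k-\sqrt{k\ln k})(1-k^{-1/2})$. Every graph $G$ satisfies $\alpha_k(G)\ge F(d(G)/\kappa)\,n$.
\end{thm}

\begin{proof}
Let $i>k$ and $\lambda=\sqrt{k\ln k}$. Select the vertices of a largest $i$-independent set independently with probability $(k-\lambda)/i$. By Chernoff's inequality, a selected vertex has more than $k$ selected neighbours with probability at most $\exp(-\lambda^2/(2k))=k^{-1/2}$. Discarding such vertices shows that $\alpha\ge\kappa\alpha_i(G)/i$. Hence $\alpha_i(G)\le\max\{1,i/\kappa\}\alpha$ for all $i\ge0$. Lemma \ref{basic}(2) gives $n^2-m\le W_n(G)\le\sum_{i<n}\alpha_i(G)$, and so
$$m\ge\sum_{i\ge0}\big(n-\alpha_i(G)\big)\ge\int_0^{\kappa n/\alpha}\big(n-\max\{1,x/\kappa\}\alpha\big)\,dx=\frac{\kappa(n^2-\alpha^2)}{2\alpha}.$$
Thus $d(G)/\kappa\ge n/\alpha-\alpha/n$.
\end{proof}

We now introduce the inequalities that lead to exact values.

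\begin{defi}
For an integer $r\ge0$, let $c(r)=\binom q2$ if $k$ is even, and $c(r)=\max\{\binom q2,\lfloor r/2\rfloor\}$ if $k$ is odd. Put $e_r=\binom r2-c(r)$ and $M_s=\binom{s+1}2+c(s+1)$. We denote by $(I_s)$ the inequality $q\,w_s(G)\le M_s\,\alpha_k(G)$, that is,
$$\alpha_k(G)\ge\frac{q(2s-d(G))}{2M_s}\,n.$$
Finally, let $g(k,d)$ be the maximum of $q(2s-d)/(2M_s)$ over all integers $s\ge q$.
\end{defi}

Since $e_{r+1}-e_r\in\{r-1,r\}$, the sequence $sr-e_r$ is nondecreasing up to $r=s+1$ and nonincreasing afterwards. This gives the following.

\begin{obs}\label{obsM}
For all $r\ge0$ we have $sr-e_r\le M_s$, with equality for $r=s+1$.
\end{obs}

Let $s=q+a$ with $a\ge1$, and let $\beta=\binom{a+1}2/q$. If $c(s+1)=\binom q2$, then $M_s=q(s+\beta)$ and $(I_s)$ is equivalent to
\begin{equation}\label{eq:tau}
(s+\beta)\tau\le m+\beta n.
\end{equation}
A \emph{minimal counterexample} is a graph violating (\ref{eq:tau}) with $n+m$ minimum. Call a vertex \emph{low} if its degree is at most $k$, and \emph{high} otherwise. Given $X\subseteq V(G)$, delete $X$, then all edges whose two ends are low in $G-X$, and then all isolated vertices. Let $n_X$ and $m_X$ be the total numbers of vertices and edges that disappear.

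\begin{lem}\label{minimal}
A minimal counterexample $G$ is connected, has $\tau\ge1$ and $\Delta(G)\le s-1$, and has no edge joining two low vertices. Moreover, $m_X+\beta n_X<(s+\beta)|X|$ for every nonempty $X\subseteq V(G)$.
\end{lem}

\begin{proof}
Both sides of (\ref{eq:tau}) are additive over components, and the right side is nonnegative. Deleting an edge between low vertices does not change the $k$-independent sets. In particular, the graph $G'$ left by the above process has $\tau(G)\le\tau(G')+|X|$. As $G'$ satisfies (\ref{eq:tau}) and $G$ does not, the last statement follows. For $|X|=1$ it gives $\Delta(G)\le s-1$.
\end{proof}

We will use Reed's theorem \cite{Reed} that every graph of order $n$ and minimum degree at least $3$ has a dominating set of size at most $3n/8$.

\begin{thm}\label{aone}
For $k\ge2$, every graph satisfies $(I_{q+1})$, that is,
$$\alpha_k(G)\ge\frac{q(2q+2-d(G))}{2(q^2+q+1)}\,n.$$
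\end{thm}

\begin{proof}
Here $c(q+2)=\binom q2$, $a=1$ and $\beta=1/q$. Let $G$ be a minimal counterexample. By Lemma \ref{minimal}, high vertices have degree $q$, and $m_{\{v\}}\le q$ for every vertex $v$. If a high vertex $u$ had a high neighbour $v$ and a low neighbour $b$, then $m_{\{v\}}\ge q+1$, since $ub$ also disappears. Hence the neighbours of a low vertex $b$ have only low neighbours. If $b$ had two neighbours, then $m_{\{b\}}\ge2q$. So $G$ is the star $K_{1,q}$ or is $q$-regular.

The star satisfies (\ref{eq:tau}) with equality. In a $q$-regular graph the complement of a dominating set is $k$-independent, so $\tau\le3n/8$. Since $\frac38(q+1+\frac1q)\le\frac q2+\frac1q$, inequality (\ref{eq:tau}) holds again.
\end{proof}

\begin{cor}\label{allkd}
For $k\ge2$ and every integer $s\ge q+1$, we have $f(k,d)\ge\dfrac{q(2s-d)}{2q\Lambda_s-2k}$.
\end{cor}

\begin{proof}
Theorem \ref{aone}, applied to induced subgraphs, gives $W_{q+1}(G)\le(\Lambda_{q+1}-k/q)\alpha$. By Lemma \ref{basic}(2) and (3), $W_s(G)\le(\Lambda_s-k/q)\alpha$ for all $s\ge q+1$.
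\end{proof}

For $d\ge q$, the choice $s=d+t$ lowers the denominator of the first bound in (\ref{eq:CH}) by $2k$. For $2\le d\le k$, that bound is $\frac{2q-d}{2q}$, and the choice $s=q+1$ exceeds it by $\frac{d(q+1)-2q}{2q(q^2+q+1)}>0$. For $k=2$ and a positive multiple $d$ of $3$, the choice $s=d+1$ gives $\frac3{d+3}\big(1+\frac4{d^2+5d+2}\big)$, which exceeds Kogan's bound.

\section{Near-cliques and the sharp bound for large $d$: second improvement}

To prove $(I_s)$ for large $s$, we find an almost complete subgraph, delete it, and apply induction. The $k$-independent set supplied by the induction must leave room for $q$ of the deleted vertices. We enforce this with multiple edges, and so we work in a larger class.

\begin{defi}
A multigraph is \emph{admissible} if any two vertices are joined by $0$, $1$ or $2q$ edges. A pair joined by $2q$ edges is \emph{heavy}.
\end{defi}

A $k$-independent set contains no heavy pair, and any $q$ vertices without a heavy pair form a $k$-independent set.

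\begin{lem}\label{smallalpha}
An admissible multigraph $H$ of order $r$ with $\alpha_k(H)\le q$ has at least $e_r$ edges.
\end{lem}

\begin{proof}
\emph{Case 1. $H$ is simple.} Then any $q+1$ vertices induce in the complement $\overline H$ a graph with an isolated vertex. If $\overline H$ has at most $q$ non-isolated vertices, then it has at most $\binom q2$ edges. So assume that it has more.

Suppose that some component of $\overline H$ has order at least $3$. List the non-isolated vertices component by component, starting with this one, so that every initial segment of a component is connected. Take the first $q+1$ vertices. If the last of them begins a new component, add the next vertex and drop the last vertex of the first component. We obtain $q+1$ vertices inducing no isolated vertex, a contradiction. Hence the edges of $\overline H$ form a matching, and $q+1$ must be odd. So $k$ is odd and $\overline H$ has at most $\lfloor r/2\rfloor\le c(r)$ edges.

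\emph{Case 2. $H$ has a heavy pair.} Let $v$ lie in the largest number $p\ge1$ of heavy pairs. Any $q$ non-neighbours of $v$ include a heavy pair, as otherwise they form a $k$-independent set with $v$. By greedy selection, $v$ has at most $k(p+1)\le(2q-1)p$ non-neighbours. Thus $\deg(v)\ge r-1$, and by induction on $r$ there are at least $e_{r-1}+r-1\ge e_r$ edges.
\end{proof}

In the next two lemmas, $s\ge s_0:=750q^9$ and $t=s/(8q^3)$, so that $t\ge93q^6$. A \emph{near-clique} is a nonempty set $C_0$ of at most $s$ vertices, each of which has at least $s-t$ neighbours in $C_0$.

\begin{lem}\label{find}
Let $G$ be a nonempty admissible multigraph with $\Delta(G)\le s-1$, with $qn\ge(s-q)\alpha$, and with at most $s\alpha/q$ heavy pairs. Then $G$ has a near-clique.
\end{lem}

\begin{proof}
Let $B$ be a minimal $q$-optimal set. It is nonempty and $k$-independent; put $\gamma=\alpha-|B|\ge0$. Let $T$ be the set of vertices $v\notin B$ with $\deg_B(v)=q$. No pair between $T$ and $B$ is heavy, so the sets $T_b=T\cap N(b)$, $b\in B$, satisfy $\sum_b|T_b|=q|T|$. Counting the edges leaving $B$, we get $(q+1)(n-|B|)-|T|\le(s-1)|B|$. Hence
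$$q|T|\ge(q+1)(s-q)(|B|+\gamma)-q(s+q)|B|.$$
As $(q+1)(s-q)\ge qs$, this yields
\begin{equation}\label{eq:tight}
\sum_{b\in B}(s-|T_b|)+qs\gamma\le(2q^2+q)|B|\le3q^2|B|.
\end{equation}
In particular, $\alpha\le2|B|$.

If $v,w\in T$ are distinct and nonadjacent, then $B\cup\{v,w\}$ is $q$-optimal, so it induces maximum degree at most $q$. Let $Z=\{u\in B:\deg_B(u)=k\}$. It follows that, for $u\in Z$, the vertices of $T_u$ are pairwise adjacent. We may assume that no such $T_u$ is a near-clique. Then $s-|T_u|>t-1$ for $u\in Z$, and (\ref{eq:tight}) gives $|Z|\le4q^2|B|/t$.

Call a nonadjacent pair $v,w\in T$ \emph{useful} if $(B\setminus\{b\})\cup\{v,w\}$ is $k$-independent for some common neighbour $b\in B$ of $v$ and $w$. Call two vertices of $T$ \emph{close} if they are adjacent or have a common neighbour in $B$. Each vertex of $T$ is close to at most $(q+1)s$ vertices, itself included. Choose a maximal family of useful pairs in which vertices of different pairs are not close. Each vertex of $B$ is adjacent to at most one of these pairs, so performing all the replacements together gives a $k$-independent set. Hence the family has at most $\gamma$ pairs.

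Let $R$ consist of the vertices of $T$ that have a neighbour in $Z$, or are close to a vertex of the family, or lie in at least $128q^3$ heavy pairs. Then
$$q|R|\le qs|Z|+2(q+1)qs\gamma+\frac{2s\alpha}{128q^3}\le32q^6|B|+2(q+1)qs\gamma+\frac t4|B|.$$
Together with (\ref{eq:tight}) and $6(q+1)q^2\le2q^6$, this gives
$$\sum_{b\in B}(s-|T_b\setminus R|)=\sum_{b\in B}(s-|T_b|)+q|R|\le(34q^6+t/4)|B|.$$
Fix $b\in B$ such that $C_0=T_b\setminus R$ has at least $s-34q^6-t/4$ vertices. We show that $C_0$ is a near-clique.

Fix $v\in C_0$, and let $w\in C_0\setminus\{v\}$ be a non-neighbour of $v$. Let $Y$ be the set of vertices of $B$ that have degree $q$ in $B\cup\{v,w\}$. Since $v$ and $w$ have no neighbour in $Z$, every vertex of $Y$ is adjacent to both. By the maximality of our family, the pair $v,w$ is not useful. So $Y$ is nonempty, or we could remove $b$, and $Y$ is not a clique, or we could remove any vertex of $Y$. Assign to $w$ two nonadjacent vertices $u,u'\in Y$. The set $B'=(B\setminus\{u,u'\})\cup\{v,w\}$ is $q$-optimal.

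Suppose that $u,u'$ are also assigned to another non-neighbour $w'\in C_0$ of $v$. Then $w'$ sends $q-2$ edges to $B'\setminus\{w\}$ and at least $q$ edges to $B'$, so the pair $w,w'$ is heavy. Hence each of the $\binom q2$ pairs in $N(v)\cap B$ is assigned at most $128q^3$ times, and $v$ has fewer than $32q^6$ non-neighbours in $C_0$. Therefore it has at least $s-66q^6-t/4\ge s-t$ neighbours there.
\end{proof}

\begin{lem}\label{reduce}
Let $G$ be an admissible multigraph with $\Delta(G)\le s-1$ that has a near-clique. Then there are an admissible multigraph $G'$ of smaller order and $j\in\{q,q+1\}$ such that
$$\alpha_k(G)\ge\alpha_k(G')+j\qquad\text{and}\qquad q\big(w_s(G)-w_s(G')\big)\le jM_s.$$
\end{lem}

\begin{proof}
Let $C_0$ be a near-clique, and let $C\supseteq C_0$ be the set of all vertices with at least $s-2t$ neighbours in $C_0$.

\emph{Case 1. $C$ contains a $k$-independent set $X$ of size $q+1$.} Let $U=C_0\cup X\cup N(X)$ and $G'=G-U$. Then $\alpha_k(G)\ge\alpha_k(G')+q+1$. Each vertex of $X$ has at most $2t-1$ neighbours outside $C_0$, and $e(C_0)\ge|C_0|(s-t)/2$. Therefore
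$$w_s(G)-w_s(G')\le s|U|-e(C_0)\le\frac{s(s+t)}2+2(q+1)ts\le\frac{q+1}q\cdot\frac{s^2}2\le\frac{q+1}qM_s,$$
where we used $q(4q+5)t\le s$.

\emph{Case 2. $\alpha_k(G[C])\le q$.} Let $\partial=e(C,V(G)\setminus C)$. By Lemma \ref{smallalpha} and Observation \ref{obsM},
$$w_s(G)-w_s(G-C)=s|C|-e(C)-\partial\le M_s-\partial .$$
So we can afford to add $\partial$ edges to $G-C$.

A vertex of $C_0$ has at most $t$ neighbours outside $C_0$ and lies in at most $t/(2q-1)$ heavy pairs inside $C_0$. Since $k(1+\frac t{2q-1})<t$, every subset of $C_0$ of size at least $t$ contains a $k$-independent set of size $q$. As $|C_0|>s-t\ge s/2$, at least $s/4\ge t$ vertices of $C_0$ send at most $4\partial/s$ edges out of $C$. Choose among them a $k$-independent set $X_0$ of size $q$, and put $Y=N(X_0)\setminus C$. Then $|Y|\le4q\partial/s$. Every $y\in Y$ has more than $t$ non-neighbours in $C_0$, because $y\notin C$. Choose among them a $k$-independent set $X_y$ of size $q$.

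Obtain $G'$ from $G-C$ by making the pair $y,z$ heavy for every $y\in Y$ and every $z\in N(X_y)\setminus C$. Note that $z\ne y$. At most $|Y|\cdot qt\cdot2q\le8q^3t\partial/s=\partial$ edges are added, so $w_s(G)-w_s(G')\le M_s$. Let $S$ be $k$-independent in $G'$. If $S\cap Y=\emptyset$, then $S\cup X_0$ is $k$-independent in $G$. If $y\in S\cap Y$, then $S$ avoids $N(X_y)$, and $S\cup X_y$ is $k$-independent in $G$. Hence $\alpha_k(G)\ge\alpha_k(G')+q$.
\end{proof}

\begin{thm}\label{thmlarged}
For $s\ge1500q^9$, every admissible multigraph, and in particular every graph, satisfies $(I_s)$.
\end{thm}

\begin{proof}
Put $M'_s=M_s+q\max\{2s_0-s,0\}$, so that $M'_s=M_s$ for $s\ge1500q^9$. We prove by induction on $s\ge s_0$ that $qw_s(G)\le M'_s\alpha_k(G)$ for all admissible $G$. For $s=s_0$ this follows from Lemma \ref{basic}(4).

Let $s>s_0$ and let $G$ be a counterexample of least order. Then $\Delta(G)\le s-1$, since deleting a vertex of degree at least $s$ does not decrease $w_s$. By the induction hypothesis,
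$$qn=qw_s(G)-qw_{s-1}(G)>(M'_s-M'_{s-1})\alpha\ge(s-q)\alpha.$$
Let $p$ be the number of heavy pairs. Lowering their multiplicities to $q$ does not change $\alpha$, so Lemma \ref{basic}(4) gives $q(w_s(G)+qp)\le\big(\binom{s+1}2+ks\big)\alpha$. Since $qw_s(G)>\binom{s+1}2\alpha$, we get $p\le s\alpha/q$. Hence Lemmas \ref{find} and \ref{reduce} apply, and
$$qw_s(G)\le qw_s(G')+jM_s\le M'_s\big(\alpha_k(G')+j\big)\le M'_s\alpha,$$
a contradiction.
\end{proof}

\section{Exchanges and the sharp bound for large $k$: third improvement}

We now extend Theorem \ref{aone} to $s=q+a$, with $a$ fixed and $k$ large. We show that a minimal counterexample has almost $q$ low vertices with the same neighbourhood, and then contradict Lemma \ref{minimal}. Claim 2 below counts matchings that cover the same vertex set. This idea comes from work on regular subgraphs of hypergraphs \cite{MV,Kim}.

\begin{thm}\label{thmlargek}
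For every integer $a\ge1$ and all sufficiently large $k$, every graph satisfies $(I_{q+a})$.
\end{thm}

\begin{proof}
Let $s=q+a$. For large $k$ we have $c(s+1)=\binom q2$, so we must prove (\ref{eq:tau}). Suppose that it fails for infinitely many $k$, and take a minimal counterexample $G$ for each of them. Asymptotic notation refers to this sequence, with $a$ fixed. Let $P$ and $L$ be the sets of high and low vertices, and let $A=\{v\in P:\deg_L(v)\ge q\}$. By Lemma \ref{minimal}, $\Delta(G)\le k+a$ and $L$ is independent. The failure of (\ref{eq:tau}) gives
\begin{equation}\label{eq:m}
m<s\tau-\beta\alpha\le s\tau-\beta|L|.
\end{equation}

\noindent\emph{Claim 1. Both $|P|$ and $|A|$ are $(1+o(1))\tau$. In particular, $\alpha-|L|=|P|-\tau=o(\tau)$.}

We have $\tau\le|P|\le2m/q=O(\tau)$. Let $P_0$ consist of the vertices of $P$ with fewer than $q^{2/3}$ neighbours in $P$. Select the vertices of $P$ independently with probability $q^{-1/3}$. A vertex of $P\setminus P_0$ has fewer than $a$ selected neighbours with probability $o(1)$. Deleting these exceptional vertices, the selected vertices and $P_0$ leaves a $k$-independent set, so $\tau\le|P_0|+o(\tau)$. Hence $e(P,L)\ge(q-q^{2/3})|P_0|\ge(1-o(1))q\tau$, and (\ref{eq:m}) gives $e(P)=o(q\tau)$. Thus $q|P|\le m+e(P)\le(1+o(1))q\tau$.

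For $v\in P\setminus A$, put $r_v=q-\deg_L(v)\ge1$. Then $\deg_P(v)\le a-1+r_v<(a+1)r_v$. Split $P\setminus A$ into $a+1$ classes with as few edges inside the classes as possible. Each $v$ has fewer than $r_v$ neighbours in its own class, so the union of any class with $L$ is $k$-independent. Hence $|P\setminus A|\le(a+1)(\alpha-|L|)=o(\tau)$, proving Claim 1.
\medskip

For $v\in A$, put $x_v=\deg_L(v)-q\ge0$, so that $x_v+\deg_A(v)\le a-1$. An \emph{exchange} is a pair $U\subseteq A$, $D\subseteq L$ with $\deg_D(v)>x_v+\deg_U(v)$ for all $v\in U$. For such a pair, $(L\setminus D)\cup U$ is $k$-independent. So the \emph{gain} $|U|-|D|$ of every exchange is at most $\alpha-|L|=o(\tau)$.

For $Q\subseteq A$, let $\sigma(Q)=e(Q)+\sum_{v\in Q}x_v$. Call $Q$ \emph{loose} if it is nonempty and $x_v+\deg_Q(v)\le|Q|-2$ for all $v\in Q$. Every subset of $A$ of size $a+1$ is loose. By repeatedly removing a vertex that violates the defining inequality, we see that
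\begin{equation}\label{eq:loose}
\sigma(Q)\ge\tbinom{|Q|}2\quad\text{if $Q$ has no loose subset.}
\end{equation}
This argument is valid for arbitrary integer weights in place of the $x_v$. For $b\in L$, put $N_b=N(b)\cap A$, and call $b$ \emph{bad} if $N_b$ has a loose subset.
\medskip

\noindent\emph{Claim 2. The sum of $|N_b|$ over all bad vertices $b$ is $o(q\tau)$.}

For each bad $b$, choose a maximal family of disjoint loose subsets of $N_b$ of size at most $a+1$, and label them with $b$. The family is nonempty and leaves at most $a$ vertices of $N_b$ uncovered, so it has at least $|N_b|/(2a+1)$ members. Suppose that the claim fails. Then there are constants $0<\eta<1$ and $2\le r\le a+1$ such that, along a subsequence, at least $\eta s|A|$ labelled sets have size $r$. Call them \emph{blocks}; equal sets with different labels are different blocks. A vertex lies in fewer than $s$ blocks, and these have distinct labels.

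Let $\ell=\lceil\eta|A|/(2ra)\rceil$. A \emph{packing} is a set of $\ell$ disjoint blocks with no edge of $G$ between any two of them. A block meets or is adjacent to at most $ras$ blocks. Choosing blocks one at a time, we therefore find at least $(\eta s|A|/2)^\ell/\ell!\ge(\eta s/2)^\ell$ packings. The set $A$ has at most $2^{2ra\ell/\eta}$ subsets. So at least $(\varepsilon s)^\ell$ packings have the same union $U_0$, where $\varepsilon>0$ is a constant.

Put $\theta=1/(2r^2)$, and let $\mathcal F$ be any set of at most $r\ell$ blocks. At most $2^{r\ell}s^{(1-\theta)\ell}$ packings with union $U_0$ have $\theta\ell$ or more blocks in $\mathcal F$. Indeed, we may choose those blocks first, and then repeatedly choose the block covering the first uncovered vertex of $U_0$. For large $s$ this number is less than $(\varepsilon s)^\ell$. Hence we can choose $r-1$ packings with union $U_0$, each sharing fewer than $\theta\ell$ blocks with all the earlier ones together.

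Let $D$ be the set of labels used, so $|D|\le(r-1)\ell$. The blocks used more than once cover at most $r^2\theta\ell=\ell/2$ vertices. Let $U$ consist of the other vertices of $U_0$. Each $v\in U$ has at least $r-1$ neighbours in $D$, while $x_v+\deg_{U_0}(v)\le r-2$ because $U_0$ is the union of a packing. So $(U,D)$ is an exchange with gain at least $\ell/2=\Omega(\tau)$. This contradiction proves Claim 2.
\medskip

Call $b\in L$ \emph{perfect} if it is not bad, $N(b)=N_b$, $|N_b|=a$, $\sigma(N_b)=\binom a2$ and $e(N_b,A\setminus N_b)=0$. Call a set of perfect vertices \emph{large} if it is incident with all but $o(q\tau)$ of the edges between $A$ and $L$. A large set remains large when $o(q\tau)$ vertices are removed.
\medskip

\noindent\emph{Claim 3. The set of all perfect vertices is large.}

At least $q|A|+\sigma(A)$ edges meet $A$. Deleting high vertices one at a time shows that $G-A$ has at least $q\,\tau(G-A)\ge q(\tau-|A|)$ edges. With (\ref{eq:m}), we obtain $\sigma(A)<a\tau-\beta|L|$. If $b\in L$ is not bad, then $|N_b|\le a$, and we put
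\begin{align*}
z_b&=\sum_{v\in N_b}\Big(x_v+\frac{\deg_A(v)}2\Big)-a|N_b|+\binom{a+1}2\\
&=\Big[\sigma(N_b)-\binom{|N_b|}2\Big]+\frac{e(N_b,A\setminus N_b)}2+\binom{a+1-|N_b|}2.
\end{align*}
The last three terms are nonnegative multiples of $\frac12$. By Claims 1 and 2,
$$\sum_{b\text{ not bad}}z_b\le s\sigma(A)-aq|A|+o(q\tau)+q\beta|L|\le aq(\tau-|A|)+a^2\tau+o(q\tau)=o(q\tau).$$
So only $o(q\tau)$ of these vertices have $z_b\ne0$, and only $o(q\tau)$ have a neighbour in $P\setminus A$. The others are perfect. Together with Claim 2, this proves Claim 3.
\medskip

Next, remove the vertices of $G[A]$ one at a time, always taking a vertex $v$ for which $x_v$ plus its current degree is largest. The \emph{level} of $v$ is this value plus one. Levels lie in $\{1,\dots,a\}$ and do not increase during the process. So the set $A_j$ of vertices of level at most $j$ satisfies
\begin{equation}\label{eq:level}
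x_v+\deg_{A_j}(v)\le j-1\quad\text{for all }v\in A_j.
\end{equation}
Let $b$ be perfect. Any $j+1$ vertices of $A_j$ form a loose set, so $|N_b\cap A_j|\le j$. Since $N_b$ is a union of components of $G[A]$, its levels add up to $\sigma(N_b)+a=\binom{a+1}2$. Hence $N_b$ has exactly one vertex of each level.
\medskip

\noindent\emph{Claim 4. For $1\le j\le a$ there is a large set $L_j$ such that any two of the sets $N_b\cap A_j$, $b\in L_j$, are equal or disjoint.}

For $j=1$, take all perfect vertices. Suppose that $L_j$ is given, with $j<a$, and call $N_b\cap A_j$ the \emph{trace} of $b$. After removing at most $j|A|=o(q\tau)$ vertices, we may assume that each trace occurring in $L_j$ occurs at least $j$ times.

A \emph{fork} consists of a vertex $v$ of level $j+1$ and $j+1$ of its neighbours in $L_j$ that have $p\ge2$ different traces $Q_1,\dots,Q_p$. Its \emph{support} is $\{v\}\cup Q_1\cup\dots\cup Q_p$, a set of size $pj+1$. Here $v$ has no neighbour in $A_j$, since by perfectness such a neighbour would lie in every $Q_i$. Extend the $j+1$ chosen neighbours to a set of $pj$ vertices of $L_j$, with exactly $j$ of each trace $Q_i$.

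Take a maximal family of forks with disjoint supports. Let $U$ be the union of the supports and $D$ the union of the extended sets. By (\ref{eq:level}), used for $j$ and for $j+1$, the pair $(U,D)$ is an exchange. Its gain is the number of forks in the family, so $|U|=o(\tau)$. Hence $L'=L_j\setminus N(U)$ is large, and by maximality no fork has all its chosen neighbours in $L'$.

Call $v\in A$ \emph{rich} if $\deg_{L'}(v)>s/2$. Since $L'$ is large and $\deg_L(v)\ge q$, all but $o(\tau)$ vertices of $A$ are rich. If $v$ is rich and of level $j+1$, then all its neighbours in $L'$ have the same trace $Q(v)$, as otherwise there is a fork. Distinct such vertices $v,v'$ have no common neighbour in $L'$. So $Q(v)\ne Q(v')$, because $\Delta(G)<s$. We may therefore take for $L_{j+1}$ the set of vertices of $L'$ with only rich neighbours. This proves Claim 4.
\medskip

The set $L_a$ has at least $(1-o(1))q|A|/a$ vertices, and they have at most $|A|/a$ different neighbourhoods. So there is a set $L_Q$ of at least $(1-o(1))q$ perfect vertices with the same neighbourhood $Q$. Exactly $m_0=aq+\binom a2$ edges lie inside $Q$ or join $Q$ to $L$. Since $as=m_0+\beta q$, Lemma \ref{minimal} gives
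\begin{equation}\label{eq:final}
m_X-m_0<\beta(q+a-n_X)\quad\text{whenever }|X|=a.
\end{equation}
If $n_X\ge|L_Q|$, the right side is less than $1$ for large $k$, and so $m_X\le m_0$.

First take $X=Q$. The vertices of $L_Q$ disappear, so $m_Q=m_0$, and no edge joins $Q$ to $P\setminus Q$. Now (\ref{eq:final}) gives $n_Q<q+a$. As $Q$ has at least $q$ neighbours in $L$, one of them, say $b$, has a neighbour outside $Q$.

For $v\in Q$, put $x'_v=x_v-1$ if $v$ is adjacent to $b$, and $x'_v=x_v$ otherwise. With these weights, $\sigma(Q)$ drops below $\binom a2$. By (\ref{eq:loose}), there is a nonempty $Q'\subseteq Q$ with $x'_v+\deg_{Q'}(v)\le|Q'|-2$ for all $v\in Q'$. Let $X$ consist of $b$, the set $Q\setminus Q'$, and $|Q'|-1$ vertices of $L_Q$. Then $|X|=a$, and the degree of each $v\in Q'$ in $G-X$ is
$$q+x'_v+\deg_{Q'}(v)-(|Q'|-1)\le k.$$
Hence all $m_0$ edges meeting $Q$ disappear, and so do the vertices of $L_Q$ and a further edge at $b$. Thus $n_X\ge|L_Q|$ and $m_X>m_0$, a contradiction.
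\end{proof}

\section{Matching constructions and the values of $f(k,d)$}

For $r\ge q$, let $H_r=K_r-E(K_q)$ if $c(r)=\binom q2$, and otherwise let $H_r$ be $K_r$ minus a maximum matching. Special cases of both constructions appear in \cite{CH}. The graph $H_r$ has $e_r$ edges. Among any $q+1$ of its vertices, one is adjacent to all the others; in the second case this is because $q+1$ is odd. Hence $\alpha_k(H_r)=q$. We can now prove our main theorem.

\begin{thm}\label{main}
For integers $k\ge1$ and $d\ge0$, the following hold.
\begin{itemize}
\item[(1)] Some disjoint union $G$ of graphs $H_r$ has $d(G)=d$ and $\alpha_k(G)=g(k,d)n$. Hence $f(k,d)\le g(k,d)$.
\item[(2)] If $d\ge1500(k+1)^9$, then $f(k,d)=g(k,d)$, and this value is given by (\ref{eq:larged}).
\item[(3)] For every $d\ge2$ there is $k_0(d)$ such that $f(k,d)=g(k,d)$ for $k\ge k_0(d)$, and this value is given by (\ref{eq:largek}). One may take $k_0(2)=2$ and $k_0(3)=3$.
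\item[(4)] As $k+d\to\infty$, both $f(k,d)$ and $g(k,d)$ are $(1+o(1))F(d/q)$. That is, (\ref{eq:asym}) holds.
\item[(5)] $f(2,3)\le\frac{11}{19}<\frac7{12}=g(2,3)$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Since $d(H_q)=0$ and $d(H_r)\to\infty$, there is $r\ge q$ with $d(H_r)\le d\le d(H_{r+1})$. Some disjoint union $G$ of copies of $H_r$ and $H_{r+1}$ has $d(G)=d$. By Observation \ref{obsM}, $G$ satisfies every $(I_s)$. Now let $s=e_{r+1}-e_r\in\{r-1,r\}$; we have $s\ge q$ because $c(q+1)=c(q)$. Then $sr-e_r=s(r+1)-e_{r+1}$, and this common value is $M_s$, as $s+1\in\{r,r+1\}$. So $G$ satisfies this $(I_s)$ with equality, and
$$\frac{\alpha_k(G)}n=\frac{q(2s-d)}{2M_s}=g(k,d).$$
It also follows that $f(k,d)=g(k,d)$ whenever all graphs satisfy $(I_s)$ for this $s$.

(2) Here $2c(d+2)\le d+2$, so we can take $r=d+1$ in (1). If $k$ is even, then $s=d+1$ and $2M_s=(d+1)(d+2)+kq$. If $k$ is odd and $d$ is even, then $s=d$ and $2M_s=d(d+2)$. If both are odd, then $s=d+1$ and $2M_s=(d+1)(d+3)$. In each case Theorem \ref{thmlarged} applies.

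(3) Let $a=\lfloor d/2\rfloor$. The graph $K_{q+i}-E(K_q)$ has average degree $2i-\frac{i(i+1)}{q+i}$. Hence we can take $r=s=q+a$ in (1), provided that $c(s+1)=\binom q2$ and, for odd $d$, that $q\ge(a+1)^2$. Then $2M_s=2q(q+a)+a(a+1)$. These conditions hold for large $k$, and Theorem \ref{thmlargek} applies. They also hold for $d=2$, $k\ge2$ and for $d=3$, $k\ge3$, where Theorem \ref{aone} applies.

(4) The number $x=q/F(d/q)$ satisfies $x-q^2/x=d$. Let $r=\lfloor x\rfloor\ge\max\{d,q\}$. Then $d(H_r)\le r-1-kq/r\le r-q^2/r\le d$. As $H_r$ satisfies every $(I_s)$,
$$f(k,d)\le g(k,d)\le q/r\le(1+1/r)F(d/q).$$
In the other direction, $F(\lambda y)\ge F(y)/\lambda$ for $\lambda\ge1$, so Theorem \ref{sampling} gives $f(k,d)\ge\frac\kappa qF(d/q)$ for $k\ge2$. Also $yF(y)\le1$, so (\ref{eq:CH}) gives $f(k,d)\ge\frac d{d+q}F(d/q)$. The first factor tends to $1$ as $k\to\infty$. The second tends to $1$ when $k$ is bounded and $d\to\infty$.

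(5) Let $k=2$, and let $J$ be $K_{4,4}$ minus an edge. Any five vertices of $J$ induce a vertex of degree at least $3$, so $\alpha_2(J)=4$. The graph $J\cup6H_5$ has $38$ vertices, $57$ edges and $2$-independence number $22$. Thus $f(2,3)\le\frac{11}{19}$. Taking $r=s=5$ in (1) gives $g(2,3)=\frac7{12}$.
\end{proof}

In particular, the infimum defining $f(k,d)$ is attained in the ranges of items (2) and (3). This answers Problem 1 of \cite{CH} for those pairs.

\section{Open problems}

By Theorem \ref{main}, every row and every column of the array $(f(k,d))_{k,d\ge2}$ differs from $g$ in only finitely many places. All the exceptions we know have $k=2$.

\begin{prob}
Is $f(k,d)=g(k,d)$ for all $d$ when $k\ge3$, or at least when $k$ is large?
\end{prob}

The table gives our bounds on $f(2,d)$ for small $d$. The lower bounds come from Corollary \ref{allkd}, with $s=4$ for $d\le3$ and $s=6$ otherwise.

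\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$&bounds in \cite{CH}&lower bound&upper bound&graph for upper bound\\ \hline
$2$&$2/3,\ 9/13$&$9/13$&$9/13$&$2H_4\cup H_5$\\
$3$&$1/2,\ 3/5$&$15/26$&$11/19$&$J\cup6H_5$\\
$4$&$4/9,\ 1/2$&$12/25$&$19/39$&$4J\cup H_7$\\
$5$&$7/18,\ 6/13$&$21/50$&$17/39$&$J\cup10H_7$\\
$6$&$1/3,\ 2/5$&$9/25$&$12/31$&$H_7\cup3H_8$\\ \hline
\end{tabular}
\end{center}

\begin{prob}
Is $f(2,3)=\frac{11}{19}$? Is $f(2,d)=g(2,d)$ for all $d\ge6$?
\end{prob}

We have not tried to optimize the threshold $1500(k+1)^9$, and we have not computed $k_0(d)$ for $d\ge4$.

\begin{prob}
Can $k_0(d)$ be taken to be polynomial in $d$?
\end{prob}

\end{document}
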